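# A short proof that bubbles of approximate f-harmonic maps sit at critical points of f

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang proved that a Palais–Smale sequence for the energy $\int f|\nabla u|^2$ on a surface, with gradient tending to zero in $L^2$, can concentrate only at critical points of $f$. We give a short, self-contained proof based on one weighted inequality for a single map. It uses no $\varepsilon$-regularity theorem, removal of singularities, elliptic $L^p$ theory or limit map.

## 1. Introduction

Let $(M,g)$ be a closed Riemann surface, $N\subset\mathbb R^K$ a compact submanifold, and $f$ a positive function on $M$. For $u\in W^{2,2}(M,N)$, the tension field $\tau(u)$ is the part of $\Delta u$ tangent to $N$. Put
$$\tau_f(u)=f\tau(u)+\nabla f\cdot\nabla u .$$

**Theorem A** (Li–Wang [1, Theorem 2]). *Let $f$ be smooth. Suppose that $u_k\in W^{2,2}(M,N)$ satisfy $\sup_k\int_M f|\nabla u_k|^2dV_g<\infty$ and $\|\tau_f(u_k)\|_{L^2}\to0$. If $p$ is a blow-up point, that is,*
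$$\lim_{s\to0}\,\liminf_{k\to\infty}\int_{B_s(p)}f|\nabla u_k|^2\,dV_g>0,$$
*then $df(p)=0$.*

We prove the following form, which takes no extra work.

**Theorem B.** *Let $f\in C^1(M)$ be positive and let $u_k\in W^{2,2}(M,N)$. Suppose that*
$$|\nabla u_k|^2dV_g\rightharpoonup\mu,\qquad |\tau_f(u_k)|^2dV_g\rightharpoonup\nu$$
*weakly as finite measures on $M$. Then, for every $p\in M$,*
$$\mu(\{p\})\,|df(p)|_g^2\le 4\,\nu(\{p\}).$$

Under the hypotheses of Theorem A, a subsequence has such limits, with $\nu=0$ and $\mu(\{p\})>0$. So Theorem B implies Theorem A.

### Earlier work

The proof in [1] has four stages.

1. The $\varepsilon$-regularity theorem [3, 4] gives strong convergence to a limit map away from finitely many points.
2. A removable singularity argument gives energy decay for the limit map. It uses pointwise gradient bounds, the Hopf differential, a comparison function on dyadic annuli and a differential inequality.
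3. Elliptic bootstrapping bounds the gradient of the limit map.
4. A domain variation along a cut-off translation gives a contradiction if $df(p)\ne0$.

Most of the work lies in stages 1–3. Stage 2 can be streamlined by using circular means, as in Luo [5], but that argument still needs $\varepsilon$-regularity, a differential inequality and bootstrapping. Stages 2 and 3 can instead be replaced by the regularity theory of Hélein, Rivière and Sharp–Topping [6, 7, 8], which rests on Coulomb gauges and compensation estimates. These are the simplest routes to Theorem A that I know.

A sequel by Li and Wang [2] allows $\tau_f(u_k)$ to be merely bounded in $L^2$. It shows that a blow-up point is a critical point of $f$ or a concentration point of $|\tau_f(u_k)|^2$. (I quote this statement from memory and have not compared its proof.) Theorem B is a quantitative form of that alternative.

### What is new

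The contribution is the proof. Stages 1–3 are replaced by the lemma in §3, which bounds $\int|\nabla u|^2/|x|$ on an annulus of small energy. This is exactly the quantity needed to cut off a translation. The lemma follows from three linear inequalities between three $L^2$ norms, and its constants are explicit. The only compactness used is weak compactness of measures.

The individual tools are classical.

- The stress-energy identity goes back to Baird–Eells and Price [9, 10]. Testing it with a translation is Li and Wang's idea for this problem.
- The balance between radial and angular energy is from Sacks–Uhlenbeck [3].
- Absorbing the quadratic term by a Sobolev inequality is as in Struwe [11]; see also [12, §2].
- The choice of weight follows Agmon's method for decay estimates [13].

Energy decay on annuli is itself well known. It is usually obtained from $\varepsilon$-regularity together with a differential or three-circle inequality, in which Wirtinger's inequality plays the same role as here [14, 15, 16, 17]. It can also be obtained from Coulomb frames and Laurent series [18]. None of these results is used below.

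Sections 2–4 contain the whole proof. Section 5 recovers the other two theorems of [1] as consequences.

## 2. Preliminaries

Let $D_s\subset\mathbb R^2=\mathbb C$ be the open disc of radius $s$ about $0$, and let $D=D_1$. We write a point as $x$ or as $z=re^{i\theta}$. The symbol $\|\cdot\|$ denotes the norm of $L^2(D)$. We use three textbook facts.

- **(W)** Wirtinger: $\int_0^{2\pi}|w|^2d\theta\le\int_0^{2\pi}|w_\theta|^2d\theta$ for $w\in W^{1,2}(S^1)$ of mean zero.
- **(P)** Plancherel: $\|\nabla V\|=2\|V_{\bar z}\|$ for $V\in W^{1,2}_0(D,\mathbb C^K)$.
- **(S)** Sobolev: $\|G\|\le\int_D|\nabla G|$ for $G\in W^{1,1}_0(D)$.

Fix $\Lambda>0$ such that the second fundamental form of $N$ satisfies $|\mathrm{II}(\xi,\xi)|\le\Lambda|\xi|^2$. Let $u\in W^{2,2}(D,N)$ have Euclidean tension field $\tau$. Since $\Delta u=\tau+\sum_i\mathrm{II}(\partial_iu,\partial_iu)$ and $\mathrm{II}$ is normal to $N$,
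$$|\Delta u|\le|\tau|+\Lambda|\nabla u|^2,\qquad \Delta u\cdot\partial_ju=\tau\cdot\partial_ju. \tag{1}$$

The stress-energy tensor
$$T_{ij}=2\,\partial_iu\cdot\partial_ju-|\nabla u|^2\delta_{ij}$$
belongs to $W^{1,1}(D)$. It is symmetric and trace-free, and its operator norm is at most $|\nabla u|^2$. Summing over repeated indices, (1) gives $\partial_iT_{ij}=2\tau\cdot\partial_ju$. Hence, for every Lipschitz vector field $X$ vanishing on $\partial D$,
$$\int_DT_{ij}\,\partial_iX_j=-2\int_D\tau\cdot\partial_Xu. \tag{2}$$

## 3. The weighted inequality

**Lemma.** *Let $u\in W^{2,2}(D,N)$, let $0<\rho<1$, and put $A=\{\rho^2<r<1\}$. If $\Lambda\|\nabla u\|_{L^2(A)}\le\frac1{40}$, then*
$$\Big(\int_{\rho<r<1}\frac{|\nabla u|^2}{r}\,dx\Big)^{1/2}\le22\,\big(\|\nabla u\|+\|\tau\|\big).$$

No smallness is assumed on $D_{\rho^2}$, which may contain any number of bubbles.

*Proof.* Define
$$\phi(r)=\min\{r^{-1/2},\,r^{1/2}/\rho\}-1\ \text{ on }A,\qquad \phi=0\ \text{ elsewhere}.$$
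This function is Lipschitz and is positive exactly on $A$. It satisfies
$$\phi^2\le\frac1r,\qquad r\phi\le1,\qquad r|\phi'|\le\frac{\phi+1}{2}. \tag{3}$$
Set
$$V=2\phi\,z\,u_z=\phi\,(ru_r-iu_\theta)\in W_0^{1,2}(D,\mathbb C^K),\qquad G=r\phi|\nabla u|^2\in W^{1,1}_0(D),$$
and
$$a=\|\phi\nabla u\|,\qquad b=\|\nabla V\|,\qquad c=\Lambda\|G\|,\qquad Q=\|\nabla u\|+\|\tau\|.$$
All four numbers are finite. We estimate $a$, $b$ and $c$ in turn.

*Step 1.* Apply (2) to $X=\psi(r)x$, where
$$\psi(r)=-\int_r^1\phi(t)^2\,\frac{dt}t .$$
By (3), $|X|\le r\int_r^1t^{-2}dt\le1$. Since $T$ is trace-free,
$$T_{ij}\partial_iX_j=r\psi'\,\big(2|u_r|^2-|\nabla u|^2\big)=\phi^2\big(|\nabla u|^2-2r^{-2}|u_\theta|^2\big).$$
Therefore
$$a^2\le2\|\phi u_\theta/r\|^2+2\|\tau\|\,\|\nabla u\|.$$
The function $\phi u_\theta=-\operatorname{Im}V$ has mean zero on circles about $0$, so (W) gives $\|\phi u_\theta/r\|\le\|V_\theta/r\|\le b$. Thus $a^2\le2b^2+Q^2$, and so
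$$a\le\tfrac32b+Q. \tag{4}$$

*Step 2.* We have $2V_{\bar z}=\phi z\Delta u+4\phi_{\bar z}\,z\,u_z$. By (1) and (3),
$$2|V_{\bar z}|\le r\phi|\Delta u|+r|\phi'||\nabla u|\le|\tau|+\Lambda G+\tfrac12(\phi+1)|\nabla u|.$$
Taking norms and using (P),
$$b\le\tfrac12a+c+Q. \tag{5}$$

*Step 3.* On $A$ we have $|V|=r\phi|\nabla u|$, so $G=|V|^2/(r\phi)$. By (3), $|(r\phi)'|\le2(\phi+1)$. Hence, on $A$,
$$|\nabla G|\le2|\nabla u||\nabla V|+|(r\phi)'||\nabla u|^2\le2|\nabla u|\big(|\nabla V|+\phi|\nabla u|+|\nabla u|\big).$$
Outside $A$, $\nabla G=0$ almost everywhere. By (S) and Cauchy–Schwarz,
$$c\le2\Lambda\|\nabla u\|_{L^2(A)}\,(a+b+Q)\le\tfrac1{20}(a+b+Q). \tag{6}$$

*Conclusion.* Inequalities (5) and (6) give $19b\le11a+21Q$. Then (4) gives
$$38a\le57b+38Q\le33a+101Q,$$
so $a\le21Q$. For $\rho<r<1$ we have $r^{-1/2}=\phi+1$. The quantity to be estimated is therefore at most $a+\|\nabla u\|\le22Q$. ∎

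## 4. Proof of Theorem B

Take conformal coordinates centred at $p$. Since $\mu$ is finite, $\mu(\overline{D_s}\setminus\{0\})\to0$ as $s\to0$. After a dilation, we may therefore assume that the chart contains $\overline D$ and that
$$\mu(\overline D\setminus\{0\})<(40\Lambda)^{-2}. \tag{7}$$

Write $g=\lambda^2|dx|^2$ and $\alpha_k=\tau_f(u_k)$. In the rest of this section, gradients are Euclidean and $\tau_k$ is the Euclidean tension field of $u_k$. By conformal invariance, $|\nabla u_k|^2dx\rightharpoonup\mu$ in the chart, and
$$f\tau_k+\nabla f\cdot\nabla u_k=\lambda^2\alpha_k. \tag{8}$$
In particular, $\|\nabla u_k\|+\|\tau_k\|\le Q_0$ for some constant $Q_0$.

Fix $\rho\in(0,1)$. The closed annulus $\{\rho^2\le r\le1\}$ is compact, so by (7) the Lemma applies to $u_k$ for all large $k$. Letting $k\to\infty$ gives $\int_{\rho<r<1}r^{-1}d\mu\le(22Q_0)^2$. Letting $\rho\to0$ then gives
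$$\int_{D\setminus\{0\}}\frac{d\mu}{r}<\infty. \tag{9}$$

Choose $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Put $\chi_s(x)=\chi(x/s)$ for $0<s<1$. Then $\nabla\chi_s$ is supported in $D_s\setminus\{0\}$, and $|\nabla\chi_s|\le C/r$ with $C$ independent of $s$.

Let $e$ be a constant unit vector, let $X=f\chi_se$, and let $T$ be the stress-energy tensor of $u_k$. Then
$$T_{ij}\partial_iX_j=f\,T(\nabla\chi_s,e)+2\chi_s(\nabla f\cdot\nabla u_k)\cdot\partial_eu_k-\chi_s|\nabla u_k|^2\partial_ef .$$
So (2) and (8) give
$$\int_D\chi_s\,\partial_ef\,|\nabla u_k|^2dx=\int_Df\,T(\nabla\chi_s,e)\,dx+2\int_D\chi_s\lambda^2\,\alpha_k\cdot\partial_eu_k\,dx.$$
Apply Cauchy–Schwarz to the last term, recall that $dV_g=\lambda^2dx$, and let $k\to\infty$:
$$\int\chi_s\,\partial_ef\,d\mu\le\int f|\nabla\chi_s|\,d\mu+2\Big(\int\chi_s\,d\nu\Big)^{1/2}\Big(\int\chi_s\lambda^2\,d\mu\Big)^{1/2}.$$

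Now let $s\to0$. The first term on the right is at most $C\max f\int_{D_s\setminus\{0\}}r^{-1}d\mu$, which tends to $0$ by (9). Dominated convergence in the other terms yields
$$\mu(\{p\})\,\partial_ef(0)\le2\lambda(0)\,\nu(\{p\})^{1/2}\mu(\{p\})^{1/2}.$$
Finally, choose $e$ so that $\partial_ef(0)=|\nabla f(0)|=\lambda(0)|df(p)|_g$. This proves Theorem B, and hence Theorem A. ∎

## 5. The other two theorems of Li and Wang

Nothing in this section is needed for Theorems A and B.

### The Landau–Lifshitz flow

The weak solutions considered in [1, Theorem 3] are smooth apart from finitely many points of space-time. They are therefore smooth for large times, and the following statement covers them.

**Corollary 1.** *Let $f$ be smooth and positive, and let $u:M\times[t_0,\infty)\to S^2$ be a smooth solution of*
$$u_t=\tau_f(u)+u\times\tau_f(u).$$
*If $p$ is a blow-up point of $u(t_k)$ for some sequence $t_k\to\infty$, then $df(p)=0$.*

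*Proof.* We have $u_t\cdot\tau_f(u)=|\tau_f(u)|^2$ and $|u_t|^2=2|\tau_f(u)|^2$. For $\zeta\in C^1(M)$, integration by parts gives
$$\frac d{dt}\int_M\zeta f|\nabla u|^2=-2\int_M\zeta|\tau_f(u)|^2-2\int_Mf\,u_t\cdot(\nabla\zeta\cdot\nabla u). \tag{10}$$
Taking $\zeta=1$ shows that the energy is bounded and that
$$\delta_k:=\int_{t_k}^{t_k+1}\|\tau_f(u)\|_{L^2(M)}^2\,dt\to0.$$

Choose $s_k\in[t_k,t_k+1]$ with $\|\tau_f(u(s_k))\|^2_{L^2(M)}\le\delta_k$. By (10), the values of $\int\zeta f|\nabla u|^2$ at times $t_k$ and $s_k$ differ by at most $C_\zeta(\delta_k+\delta_k^{1/2})$, which tends to $0$. Hence $p$ is also a blow-up point of $u(s_k)$, and Theorem A applies. ∎

### Removable singularities

The removable singularity theorem [1, Theorem 1] was the main input to the original proof. It now follows from the proof of the Lemma and interior $L^q$ regularity for the Laplacian.

**Corollary 2.** *Let $u\in W^{2,2}_{\rm loc}(D\setminus\{0\},N)$ have finite energy. Suppose that $|\tau(u)|\le\beta|\nabla u|+h$, where $\beta\in L^\infty_{\rm loc}(D)$, $h\in L^q(D)$ and $2\le q<\infty$. Then $u\in W^{2,q}_{\rm loc}(D,N)$.*

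*Proof.* Away from $0$, the gradient $\nabla u$ is locally in every $L^m$ with $m<\infty$, so the claim there follows from (1). To treat the origin, restrict to a small disc and dilate, so that $\tau\in L^2(D)$ and $\Lambda\|\nabla u\|\le\frac1{40}$.

The proof of the Lemma used second derivatives near $0$ only to justify (2) for $X=\psi(r)x$. That identity still holds. Indeed, (2) holds for the fields $(1-\chi_s)X$. Their gradients are bounded uniformly in $s$, because $|X|\le C_\rho r$, so we may let $s\to0$.

We thus obtain $a\le21Q$ for every $\rho$, hence $b\le14Q$ and, by (6), $c\le2Q$. Letting $\rho\to0$ and using Fatou's lemma gives $r^{1/2}|\nabla u|^2\in L^2(D_{1/4})$. Since $r^{-1/2}\in L^{10/3}(D)$, Hölder's inequality gives $|\nabla u|^2\in L^{5/4}(D_{1/4})$. By (1), $\Delta u\in L^{5/4}(D_{1/4}\setminus\{0\})$.

The map $u$ is bounded and has finite energy, so $u\in W^{1,2}(D)$. Its distributional Laplacian has no extra term at $0$, because
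$$\int_D|\nabla\chi_s||\nabla u|\le C\|\nabla u\|_{L^2(D_s)}\to0.$$
Interior regularity, Sobolev embedding and (1) now give successively, near $0$,
$$u\in W^{2,5/4}\subset W^{1,10/3},\qquad u\in W^{2,5/3}\subset W^{1,10},\qquad u\in W^{2,2}\subset W^{1,2q},\qquad u\in W^{2,q}.\quad∎$$
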